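\documentclass[prb,twocolumn,amsmath,amssymb,aps]{revtex4}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cY}{\mathcal Y}
\newcommand{\br}{{\bf r}}
\newcommand{\bfe}{{\bf e}}

\begin{document}

\title{Unzipping and Rebinding of Vortices in Disordered Superconductors}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A vortex pulled off an extended defect in the presence of point disorder is analyzed without replicas. For a twin plane we prove that the unzipped length diverges with exponent $3/2$, and we identify its limiting distribution and its finite size scaling function. The distribution has a Gaussian tail below the critical force and an exponential tail above it. The known replica amplitude for rebinding is shown to be strictly too large. We then show that, with disorder in the bulk, the dimension of the defect does not fix the critical behavior. For a clean pin in a two-dimensional sample, at distance $\epsilon$ from the transition, the unzipped length grows as $\epsilon^{-3/2}\ln(1/\epsilon)$ and the rebound length as $\epsilon^{-2}$. Both amplitudes are found exactly. For a twin plane in three dimensions, the usual scaling hypothesis for the bulk, with free-energy exponent $\omega$, implies a rebinding exponent $(1+\omega)/(1-\omega)\approx1.63$ in place of $3/2$.
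\end{abstract}

\maketitle

\section{Introduction}

The response of a type-II superconductor depends on how its vortices are held by point impurities and by extended defects~\cite{blatter}. Magnetic force microscopy can now probe this pinning one vortex at a time~\cite{mfm}. A simple experiment of this kind pulls on the end of a vortex trapped by a columnar pin or a twin plane. As the force $f$ rises to a critical value $f_c$, the detached length diverges as $|f-f_c|^{-\nu}$. As $f$ falls to $f_c$ from above, the length that remains bound diverges. These are the unzipping and rebinding transitions.

Without disorder $\nu=1$~\cite{hatano}. A random columnar pin gives $\nu=2$, as for DNA~\cite{ln}, and so does an attractive wall in a random half plane~\cite{kp}. The wall has also been studied numerically~\cite{kapri}. Kafri, Nelson and Polkovnikov (KNP)~\cite{knp} proposed the general rule $\nu=1/[1-\omega(d')]$. Here $\omega(d')$ is the free-energy exponent of a directed path in the dimension $d'$ of the defect, and disorder in the $d$-dimensional bulk is argued to be irrelevant. For a twin plane the rule gives $\nu=3/2$. KNP supported this value by simulations and, for rebinding, by an approximate replica calculation. Their method gave no result for unzipping from a plane. The rebinding problem is related to the growth of an interface near a wall, where scaling arguments also give $3/2$~\cite{wall}.

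Much more is now known about directed paths in $1+1$ dimensions. Their scaling limit, the directed landscape, has been constructed~\cite{dov}, and the continuum model converges to it~\cite{wu}. The free energy seen from the most likely endpoint has a stationary law~\cite{dz,dauvergne}. To our knowledge these results have not been applied to unzipping, where the length of the path is itself a thermal variable.

In this paper we first treat the twin-plane model of KNP. We derive the critical law of unzipping, Eq.~(\ref{main}), and the finite size scaling function. We prove that unzipping and rebinding have different distributions, and that the replica formula is not exact even at the transition. The amplitudes are expressed through variational problems, which we have not evaluated in closed form.

Next we let the detached segment move through bulk disorder. Because this segment is tilted, moving the detachment point along the defect displaces it sideways. The argument of KNP omits this effect. We show that it produces a logarithm in bulk-dominated unzipping, Eq.~(\ref{loglaw}), and a different exponent for rebinding, Eqs.~(\ref{rebind2}) and (\ref{nub}). The results for $d=2$ are unconditional. Those for a disordered bulk in $d=3$ rest on one scaling hypothesis, Eq.~(\ref{S}), which is unproved but is a precise form of what KNP also assume.

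We keep the two simplifications of the KNP twin-plane model throughout. The bound segment makes no excursions, and the detached segment does not feel the defect.

\section{Unzipping a vortex from a twin plane}

\subsection{Review of the model and of known results}

A vortex of line tension $\gamma$ is anchored at the bottom of a twin plane of height $L$. It lies in the plane over a length $\tilde\tau_m$ and is detached over the remaining length $\tau_m=L-\tilde\tau_m$. The plane carries Gaussian white noise $\mu$ of variance $\sigma$, and for now the bulk is clean. We set the temperature to one. In derivations we choose units in which $\gamma=\sigma=1$.

The weight $Z(s,z;t,z')$ of in-plane paths is the fundamental solution of the It\^o equation
\be
\partial_tZ=\tfrac12\partial_{z'}^2Z+(\mu+\tfrac1{24})Z .
\ee
The constant $1/24$ removes the mean free energy per unit length, which is absorbed into $f_c$. Let
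\be
A_t(z)=\ln\int dz'\,Z(0,z;t,z'),\qquad H(t)=A_t(0).
\ee
Summing over the bound length $t=\tilde\tau_m$ gives the partition function
\be
W=\int_0^Ldt\,e^{H(t)+\epsilon t},\qquad \epsilon=\frac{f_c^2-f^2}{2\gamma}.
\label{W}
\ee

Brackets denote thermal averages. An overbar and $P$ refer to the disorder, and $\|X\|_p=(\overline{|X|^p})^{1/p}$. We write $X=\cO(a)$ if $\|X\|_p\le C_pa$ for every $p$. The maximum of $n$ such variables is $\cO(an^\delta)$ for every $\delta>0$. The sign $\simeq$ means that the ratio tends to one. The letters $c$ and $C$ denote positive constants.

We use the following results.

(i) $Z$ is positive and continuous, obeys the composition law, and is independent over disjoint intervals of $t$. Its law is invariant under translations and reflections. A shear $z\to z+vt$ multiplies it, in law, by $e^{-v(z'-z)-v^2(t-s)/2}$~\cite{ajrs}.

(ii) For $t\ge1$, both $H(t)$ and $\ln Z(0,0;t,z)+z^2/2t$ are $\cO(t^{1/3})$~\cite{cg}.

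(iii) Let $\cL$ be the directed landscape. As $\beta\to\infty$,
\be
\beta^{-1}A_{2\beta^3t}(2\beta^2z)\to\cA_t(z)=\max_{z'}\cL(0,z;t,z')
\ee
in law, jointly for finitely many $t>0$ and locally uniformly in $z$ (Corollary 1.9 of Ref.~\onlinecite{wu}).

(iv) $\cL$ is continuous, composes by maximization over the intermediate point, and is independent over disjoint intervals. Its law is invariant under translations, reflections, and rescaling of $(\cL,z,t)$ by $(a,a^2,a^3)$. For $z_1>z_2$, the difference $\cL(s,z_1;t,z')-\cL(s,z_2;t,z')$ is nondecreasing in $z'$. There is a finite random $\mathcal C$ such that, for all $q=(s,z;t,z')$ and $T=t-s$,
\be
\Big|\cL(q)+\frac{(z-z')^2}{T}\Big|\le\mathcal C\,T^{1/3}\ln^2\Big(2+|q|+\frac1T\Big).
\label{shape}
\ee
For fixed $q$, the expression inside the absolute value has the law of $T^{1/3}\chi_2$, with $\chi_2$ a GUE Tracy-Widom variable~\cite{dov}.

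(v) $M(t)=\cA_t(0)$ has the law of $(t/4)^{1/3}\chi_1$, with $\chi_1$ a GOE Tracy-Widom variable~\cite{tw}. As $s\to\infty$,
\be
\begin{split}
\ln P[M(1)\ge s]&\simeq-\tfrac43s^{3/2},\\
\ln P[M(1)\le-s]&\simeq-\tfrac16s^3,
\end{split}
\label{tw}
\ee
and $\ln P[\chi_2\le-s]\simeq-s^3/12$.

(vi) Let $\rho_t(z)=e^{-H(t)}Z(0,0;t,z)$. Centered at its maximum, $\rho_t$ converges in law, locally uniformly, to $\rho_*=e^{-R}/\int e^{-R}$ as $t\to\infty$. Here $R$ is a two-sided three-dimensional Bessel process~\cite{dz}. Recall that $R(z)\ge|z|^{1/3}$ for all large $|z|$.

(vii) Let $\varphi$ be continuous on a compact set and $-\infty$ elsewhere. On any bounded interval, the increments of $z'\mapsto\max_z[\varphi(z)+\cL(s,z;t,z')]$ have a law that is absolutely continuous with respect to Brownian motion of variance 2~\cite{sv}.

Two elementary facts will also be needed. Let $m$ be a measure independent of the disorder in $[0,T]$, with $T\ge1$. Jensen's inequality for the probability measure proportional to $e^{-(z-z_1)^2/2T}m(dz)$, together with (ii), gives
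\begin{multline}
\ln\int m(dz)\,Z(0,z;T,z_1)\\
\ge\ln\int m(dz)\,e^{-(z-z_1)^2/2T}-\cO(T^{1/3}).
\label{jensen}
\end{multline}
Second, suppose that each point belongs to a random set $G$ with probability at least $q$. If $\pi$ is a probability measure independent of $G$, then $\pi(G)\le1$ has mean at least $q$. Hence
\be
P[\pi(G)\ge q/2]\ge q/2 .
\label{markov}
\ee

\subsection{Critical behavior}
\label{sec:crit}

The energy and length scales of the transition are
\be
\beta=\sqrt{\frac{12\xi}{|\epsilon|}},\qquad
\ell=\frac{\sqrt{12\xi}}{|\epsilon|^{3/2}},\qquad
\xi=\frac{\gamma\sigma^2}{24}.
\ee
In our units $\ell=2\beta^3$ and $|\epsilon|\ell=\beta$. With $R$ independent of $\cL$, define
\be
\cY(t)=\max_z\,[\cA_t(z)-\sqrt2R(z)].
\ee
This process has stationary increments, as we confirm below (see also Ref.~\onlinecite{dauvergne}). It therefore extends to negative $t$, with $\cY(0)=0$. Let
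\be
S_+=\max_{\tau\ge0}[\cY(-\tau)-\tau],\quad
S_-=\max_{t\ge0}[M(t)-t].
\ee
We shall show that these maxima are attained at unique points $\theta_+$ and $\theta_-$, and that the following holds.

\emph{Take $L\to\infty$ and then $\epsilon\to0$. For $\epsilon>0$ the thermal distribution of $\tau_m/\ell$ converges in law to a point mass at $\theta_+$. For $\epsilon<0$ that of $\tilde\tau_m/\ell$ converges to a point mass at $\theta_-$. All moments converge. In particular,}
\be
\overline{\langle\tau_m\rangle}\simeq\overline{S_+}\,\frac{\sqrt{3\xi}}{\epsilon^{3/2}},\qquad
\overline{\langle\tilde\tau_m\rangle}\simeq\overline{S_-}\,\frac{\sqrt{3\xi}}{|\epsilon|^{3/2}},
\label{main}
\ee
\emph{with $0<\overline{S_\pm}<\infty$.}

The difficulty on the unzipping side is to bound $H(L-\tau)-H(L)$ uniformly in $L$. KNP assume that the optimal paths for the two lengths coincide. We avoid this assumption, because a one-sided bound is enough.

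\subsubsection{A uniform bound}

For a probability measure $\rho$ independent of the disorder, put $H_\rho(t)=\ln\int\rho(dz)e^{A_t(z)}$. By the composition law, the increments of $H_\rho$ after a fixed time form another process of this type. Jensen's inequality gives $H_\rho(t)\ge\int\rho(dz)A_t(z)$, as in the standard proof of superadditivity~\cite{comets}. Thus, uniformly in $\rho$ and $s$,
\be
H_\rho(s+t)-H_\rho(s)\ge-\cO(t^{1/3}),\qquad t\ge1.
\label{onesided}
\ee

For short times we use the fact that $e^{H_\rho(t)-t/24}$ is a positive continuous martingale starting at one. It exceeds $e^y$ with probability at most $e^{-y}$. The negative part of its logarithm is a submartingale, which is controlled by Doob's inequality and Eq.~(\ref{onesided}). Therefore
\be
\max_{t\le1}|H_\rho(s+t)-H_\rho(s)|=\cO(1).
\label{short}
\ee

Now consider the largest drop of $H_\rho$ within $[0,2^m]$. Any subinterval consists of at most two dyadic intervals of each length $2^k\ge1$ and at most two pieces of unit intervals. For $p>3$ the $p$-norm of the largest drop is then at most $C\sum_{k\le m}2^{(m-k)/p}2^{k/3}\le C'2^{m/3}$. So for $T\ge1$,
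\be
\max_{0\le s\le t\le T}[H_\rho(s)-H_\rho(t)]=\cO(T^{1/3}).
\label{drop}
\ee

Let $X(\tau)=H(L-\tau)-H(L)$ for unzipping and $X(\tau)=H(\tau)$ for rebinding. In both cases the length $\tau$ has thermal weight $e^{X(\tau)-|\epsilon|\tau}$. By Eq.~(\ref{drop}) and (ii), $\max_{\tau\le T}X=\cO(T^{1/3})$.

Take $\beta\ge1$ and $k\ge1$. We apply Markov's inequality on the intervals $[2^jk\ell,2^{j+1}k\ell]$ and also use Eq.~(\ref{short}). Except with probability $C_pk^{-p}$, we find that $X(\tau)\le|\epsilon|\tau/2$ for all $\tau\ge k\ell$ and that $X\ge-k\beta/4$ on $[0,1]$. The thermal probability of $\tau>k\ell$ is then at most $C\beta^2e^{-k\beta/4}$. Hence, for every $p$,
\be
\overline{\langle{\bf 1}_{\tau>k\ell}\rangle}\le C_p\,k^{-p},
\label{tight}
\ee
uniformly in $L\ge1$ and $\beta\ge1$.

\subsubsection{The two limits}

Fix $K$. The increments of $H$ after time $L-K$ have the law of $H_\rho$, where $\rho$ is the centered density $\rho_{L-K}$. By (vi) and Scheff\'e's lemma, the densities can be coupled so that $\int|\rho-\rho_*|\to0$. The positive martingale $\int dz\,|\rho-\rho_*|e^{A_t-t/24}$ starts from this small value. By the maximal inequality, $H_\rho$ converges in probability to $Y=H_{\rho_*}$, uniformly on $[0,K]$.

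As a limit of ever later increments, $Y$ has stationary increments. By Eq.~(\ref{tight}), the thermal distribution of $\tau_m$ converges as $L\to\infty$ to the one with weight $e^{Y(-\tau)-\epsilon\tau}$. For rebinding one simply sets $L=\infty$ in Eq.~(\ref{W}).

In Appendix~\ref{app:limit} we show that
\be
\beta^{-1}H(2\beta^3t)\to M(t),\qquad\beta^{-1}Y(2\beta^3t)\to\cY(t)
\label{process}
\ee
in law, uniformly on bounded intervals. The limits inherit Eq.~(\ref{drop}). So $S_\pm$ have all moments, and the maxima are attained.

Let $S_\pm(u)$ be the maxima with slope $u>0$ in place of one. They are convex in $u$, and their one-sided derivatives are minus the smallest and minus the largest maximizer. Scale invariance gives $\overline{S_\pm(u)}=u^{-1/2}\,\overline{S_\pm}$, which is differentiable. The smallest and largest maximizers therefore have the same mean, so they coincide, and
\be
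\overline{\theta_\pm}=\tfrac12\overline{S_\pm}.
\ee
These means are positive by Eq.~(\ref{tails}) below.

In the variable $t=\tau/\ell$ the thermal weight is $\exp\{\beta[\beta^{-1}X(\ell t)-t]\}$. By Eq.~(\ref{process}) and Laplace's method, on any bounded interval it concentrates on the maximizers of the limit. Equation~(\ref{tight}) removes the restriction to bounded intervals and gives convergence of the moments. This proves Eq.~(\ref{main}).

\subsection{Finite size scaling}

Let $u=\pm(L/\ell)^{2/3}$, with the sign of $\epsilon$. Let $\vartheta(u)$ be the point where $M(t)+ut$ is largest on $[0,1]$. It is almost surely unique for each $u$, including $u=0$ (Appendix~\ref{app:fss}). We apply Eq.~(\ref{process}) with $2\beta^3=L$, followed by Laplace's method. As $L\to\infty$ at fixed $u$,
\be
\overline{\langle\tau_m\rangle}/L\to g(u)=1-\overline{\vartheta(u)}.
\label{fss}
\ee
The same appendix shows that this matches Eq.~(\ref{main}):
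\be
\begin{split}
g(u)&\simeq\tfrac12\overline{S_+}\,u^{-3/2},\qquad u\to+\infty,\\
1-g(u)&\simeq\tfrac12\overline{S_-}\,|u|^{-3/2},\quad\ u\to-\infty.
\end{split}
\label{match}
\ee
Since $M(1)$ takes both signs, $0<g(0)<1$. This establishes the scaling form behind the proposal of KNP to measure the line tension from $\gamma=g(0)f_cL/\overline{\langle x_m\rangle}$, where $x_m$ is the displacement of the tip. Their simulations gave $g(0)\approx0.7$.

\subsection{Asymmetry between unzipping and rebinding}
\label{sec:asym}

The two transitions share an exponent but not a distribution. As $y\to\infty$,
\be
\begin{split}
\ln P[S_+\ge y]&\simeq-\tfrac98y^2,\\
\ln P[S_-\ge y]&\simeq-\sqrt{12}\,y.
\end{split}
\label{tails}
\ee
For the lengths, as $t\to\infty$,
\be
\begin{split}
e^{-(9/2+o(1))t^2}&\le P[\theta_+>t]\le e^{-(1/6+o(1))t^2},\\
e^{-(4\sqrt3+o(1))t}&\le P[\theta_->t]\le e^{-4t/3}.
\end{split}
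\label{ltails}
\ee
Physically, a long rebound segment needs only one favorable channel in the plane. A long unzipped segment needs every channel to be unfavorable. We treat rebinding here and unzipping in Appendix~\ref{app:tail}.

Let $T$ be a stopping time. Let $\varphi\le0$ be the profile $\cL(0,0;T,\cdot)$ seen from its leftmost maximum, so that $\varphi(0)=0$. Continuity and independence of increments give
\be
M(T+t)-M(T)=\max_z[\varphi(z)+\cA'_t(z)]\ge M'(t),
\label{restart}
\ee
where primes denote an independent copy of the landscape.

Take $T$ to be the first time at which $M(t)-t=y$, and put $q(y)=P[S_-\ge y]$. Equation~(\ref{restart}) gives $q(y+y')\ge q(y)q(y')$. Also, $P[M'(t)\ge0]$ is a positive constant. Therefore
\be
P[k-1<T\le k]\le C\,P[M(k)\ge y+k-1].
\ee
By Eq.~(\ref{tw}), the logarithm of the right side is $\simeq-\frac43(y+k)^{3/2}k^{-1/2}$, uniformly in $k\ge1$. This is largest at $k=y/2$, where it equals $-\sqrt{12}\,y$. Summing over $k$, and using $q(y)\ge P[M(y/2)\ge3y/2]$, we obtain the second line of Eq.~(\ref{tails}).

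The terms with $k\le\kappa y$ are negligible for any $\kappa<1/2$, which gives the lower bound for $\theta_-$. From $q(y)^n\le q(ny)$ we also get, for all $y\ge0$,
\be
P[S_-\ge y]\le e^{-\sqrt{12}\,y}.
\label{expbound}
\ee
Finally, $\theta_->t$ implies $S_-(1/3)\ge2t/3$. Scaling and Eq.~(\ref{expbound}) then give the upper bound for $\theta_-$.

\subsection{Comparison with the replica calculation}

KNP keep only the ground state of $n$ replicas, whose energy contains the term $-\xi n^3$~\cite{kardar,gl}. Near the transition their expression for $\overline{W^n}$ reduces to $a/(a-n)$, with $a=\sqrt{|\epsilon|/\xi}$. This amounts to equality in Eq.~(\ref{expbound}), and it yields $\overline{\langle\tilde\tau_m\rangle}\simeq\sqrt\xi/(2|\epsilon|^{3/2})$. We now prove that
\be
\overline{S_-}<1/\sqrt{12},
\label{strict}
\ee
so the true amplitude is strictly smaller. (KNP write $\xi=\gamma\sigma^2/12$. With that value the discrepancy is larger.)

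Suppose that Eq.~(\ref{strict}) fails. By Eq.~(\ref{expbound}), $S_-$ is then exactly exponential. Let $U(z)=\sup_{t>0}[\cA_t(z)-t]$, and use Eq.~(\ref{restart}) with $y=1$. Given $T<\infty$,
\be
S_--1=\sup_z[\varphi(z)+U'(z)]\ge U'(0).
\ee
The two ends have the same exponential law, so they are equal almost surely. Since $\varphi$ and $U'$ are independent, there is a nonrandom $b$ such that $U(z)\le U(0)+b$ for all $|z|\le1$, almost surely. By translation invariance,
\be
U(1)\le U(0)+b,\quad U(z)\le U(0)+b(1+|z|)
\label{lip}
\ee
for all $z$.

Take $t$ large and $z_0=-(b+1)t$. By Eq.~(\ref{shape}), with probability tending to one,
\be
\sup_{z\le z_0}[\cL(0,0;t,z)+b(1+|z|)]<\cL(0,0;t,0).
\label{left}
\ee
The landscape is locally Brownian~\cite{dsv}. Hence $\Delta=\cL(0,1;t,z_0)-\cL(0,0;t,z_0)$ converges in law to a Gaussian of mean $-2(b+1)$ and variance 2. Fix $t$ so that Eq.~(\ref{left}) and $\Delta>b$ hold together with positive probability.

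Let $U''$ be the analogue of $U$ after time $t$. It is independent of these events, and $U''(0)$ is unbounded. If $U''(0)$ is large enough, the path that realizes $U(0)$ lasts beyond time $t$. By Eqs.~(\ref{lip}) and (\ref{left}),
\be
U(0)=\sup_{z\ge z_0}[\cL(0,0;t,z)-t+U''(z)].
\ee
By the monotonicity in (iv), moving the starting point from 0 to 1 raises every term by at least $\Delta$. So $U(1)>U(0)+b$ with positive probability. This contradicts Eq.~(\ref{lip}) and proves Eq.~(\ref{strict}).

\section{Unzipping into a disordered bulk}

\subsection{The detached segment}

We now add point disorder to the bulk. Let $\tau$ be the depth below the top surface, $\br$ the transverse position, and $x$ its component along the force. Let $Z_B$ be the bulk weight, normalized to have zero mean free energy per unit length, and put
\be
h(\tau,\br)=\ln\int d\br'\,Z_B(0,\br';\tau,\br).
\ee
The force weights the tip by $e^{fx'}$, and a shear removes this factor~\cite{fh}. In law, and jointly for all detachment points, a segment that leaves the defect at depth $\tau$ has weight $e^{f^2\tau/2+h}$, where \emph{$h$ is evaluated at $x=f\tau$}. The detachment point therefore samples $h$ along a tilted line.

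In $d=2$ we take white noise of variance $\sigma$. Then $Z_B$ has the law of $Z$, and $\omega=1/3$. In $d=3$ we take Gaussian disorder that is white along $\tau$, and smooth, isotropic and of finite range in $\br$. There we assume that for some $\omega\in(1/5,1/3)$ and all $T\ge1$,
\be
\begin{gathered}
|\ln Z_B(0,0;T,0)|+\max|h|=\cO(T^\omega),\\
P[\ln Z_B(0,0;T,0)\ge cT^\omega]\ge c\quad(T\text{ large}).
\end{gathered}
\label{S}
\ee
The maximum is over a unit cell between depths $T-1$ and $T$. The wandering exponent is $\zeta=(1+\omega)/2$. Numerical work gives $\omega\approx0.24$~\cite{pp}, and KNP use $0.22$. Equation~(\ref{jensen}) holds for $Z_B$ with $T^\omega$ in place of $T^{1/3}$.

We need two estimates in both dimensions. The first compares values of $h$ at different points. Let
\be
Q(s,\br)=\int d\br'\,e^{h(s,\br')-|\br'-\br|^2/6}.
\ee
Let $\pi$ be a probability measure that is independent of the bulk disorder. Suppose that it is supported at depths in $[s+1,s+2]$ and within a bounded distance of $\br$. Averaging $e^h$ over the disorder below depth $s$ gives, up to a constant, a heat-kernel smoothing of $e^{h(s,\cdot)}$. Thus
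\be
\overline{Q(s,\br)^{-1}\textstyle\int e^hd\pi}\le C.
\label{Q1}
\ee
For $T\ge6$, Eq.~(\ref{jensen}) gives
\be
\ln Q(s,\br)\le h(s+T,\br_1)+\frac{|\br_1-\br|^2}{T}+\cO(T^\omega).
\label{Q2}
\ee
This also holds conditionally on the disorder above depth $s$. By Eq.~(\ref{Q1}), $\ln\int e^hd\pi$ obeys the same bound.

The second estimate concerns a path of length $T$ with one end fixed. The other end is either free or fixed at the same transverse position. Confining the path to a tube of radius $T^{\zeta+\delta}$ reduces its weight by less than a factor of two, except with probability $C_pT^{-p}$ for every $p$ (Appendix~\ref{app:tube}). Weights confined to well separated tubes are independent.

\subsection{Unzipping from a clean pin in two dimensions}

For a clean pin in $d=2$, with $L=\infty$ and $\epsilon>0$,
\be
W(\epsilon)=\int_0^\infty d\tau\,e^{h(\tau,f\tau)-\epsilon\tau}.
\ee
Balancing $\epsilon\tau$ against $\tau^{1/3}$ would give a pure power law. \emph{In fact, as $\epsilon\to0$,}
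\be
\overline{\langle\tau_m\rangle}\simeq\frac{\sqrt\xi}{4\,\epsilon^{3/2}}\,\ln\frac\xi\epsilon ,
\label{loglaw}
\ee
\emph{and $\tau_m/\overline{\langle\tau_m\rangle}\to1$ in probability.} The unzipped length is thus self-averaging. The logarithm appears because the tilted line crosses many independent regions of the bulk, and the vortex chooses the best one. A related logarithm is known for the spatial maxima of the Airy processes~\cite{airy}.

Put $n=\sqrt{24\epsilon}$, $\Lambda=\ln(1/n)$ and $\tau_*=\Lambda/(2n\epsilon)$. Note that $\tau_*$ is the right side of Eq.~(\ref{loglaw}). We first show that
\be
(n/\Lambda)\ln W(\epsilon)\to1
\label{lnW}
\ee
in probability, uniformly for $f$ near $f_c>0$.

For the upper bound, let $0<\lambda\le1$. Concavity gives $e^{\lambda H_\rho(t)}\ge\int\rho(dz)e^{\lambda A_t(z)}$, so $\ln\overline{e^{\lambda H(t)}}$ is superadditive in $t$. Its growth rate is $\lambda^3/24$ (Theorem 1.1 of Ref.~\onlinecite{gl}). Hence, for all $t$,
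\be
\overline{e^{\lambda h(t,x)}}=\overline{e^{\lambda H(t)}}\le e^{\lambda^3t/24}.
\label{lyap}
\ee

Let $Q_k=Q(k,fk)$ and $w_k=\int_{k+1}^{k+2}d\tau\,e^{h(\tau,f\tau)}$. Group the integers into blocks $jm\le k<(j+1)m$, with $m=\lceil n^{-2}\rceil$. Let $Q_j^*$ be the largest $Q_k$ in block $j$. Stop at the first $k$ in the block with $\ln Q_k\ge y$, and apply Eq.~(\ref{Q2}). With conditional probability at least $1/2$, we find $h(jm+2n^{-3},fjm)\ge y-C/n$. For $\lambda=(1-\delta)n$, Eq.~(\ref{lyap}) then gives
\be
\overline{(Q_j^*)^\lambda}\le Ce^{\lambda^3jm/24}.
\ee

The sum of the $w_k$ in the block is at most $Q_j^*\sum_kw_k/Q_k$. By Eq.~(\ref{Q1}), the last sum has mean at most $Cm$. Set $\lambda'=\lambda/(1+\lambda)$. H\"older's inequality and the subadditivity of $y^{\lambda'}$ yield
\be
\overline{W^{\lambda'}}\le C+C\sum_{j\ge0}e^{-\lambda'(\epsilon-\lambda^2/24)jm}\le\frac{C_\delta}{n}.
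\label{Wmom}
\ee
Since $\delta$ is arbitrary, Markov's inequality gives the upper half of Eq.~(\ref{lnW}).

For the lower bound, fix $a\in(1,3)$ and a large $K$. Cut a path of length $\tau\simeq\tau_*$ into pieces of length $K\ell$. Their number is $\simeq\Lambda/(4\sqrt3K)$. By (iii) and Eq.~(\ref{markov}), each piece raises $H$ by at least $aK\beta-C_K$ with conditional probability at least $\frac13P[M(K)>aK]$. The leftover piece loses at most $\cO(\beta)$. By Eq.~(\ref{tw}),
\be
P\big[H(\tau)\ge(a-o(1))\epsilon\tau_*\big]\ge n^{\kappa},
\ee
where $\kappa\to(a/3)^{3/2}$ as $K\to\infty$. Fix $K$ so that $\kappa<1$.

Now take $\tau_*^{1/3-3\delta}\ge n^{-1+9\delta}$ unit intervals of depth, starting at $\tau_*$ and spaced by $\tau_*^{2/3+2\delta}$. All lie at depths $\simeq\tau_*$. Because of the tilt, their tubes are disjoint. We apply Eq.~(\ref{markov}) to the confined weights. Each interval, independently and with probability at least $n^\kappa/4$, contributes $\exp[(a-1-o(1))\epsilon\tau_*]$ to $W$. If $9\delta<1-\kappa$, at least one interval does so with probability tending to one. Letting $a\to3$ and using $2\epsilon\tau_*=\Lambda/n$ completes the proof of Eq.~(\ref{lnW}).

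For $|\eta|<1$ it follows, at fixed $f$, that in probability
\be
\frac n\Lambda\ln\langle e^{\eta\epsilon\tau_m}\rangle
=\frac n\Lambda\ln\frac{W(\epsilon-\eta\epsilon)}{W(\epsilon)}\to\frac1{\sqrt{1-\eta}}-1 .
\ee
The limit has slope $1/2$ at $\eta=0$. Chernoff's bound and Jensen's inequality therefore give $\tau_m/\tau_*\to1$ and $\langle\tau_m\rangle/\tau_*\to1$ in probability.

To average over the disorder, use $\epsilon\langle\tau_m\rangle\le2\ln[W(\epsilon/2)/W(\epsilon)]$. Jensen's inequality on $1\le\tau\le2$ gives $\ln W(\epsilon)\ge-\cO(1)$. With Eq.~(\ref{Wmom}), this bounds the second moment of $\langle\tau_m\rangle/\tau_*$. Equation~(\ref{loglaw}) follows.

KNP also predict a bulk-dominated power law for unzipping from a plane filled with vortices. We expect a similar logarithm there, but we have not proved it.

\subsection{Rebinding to a clean pin in two dimensions}

For $\epsilon<0$ the detached segment runs through almost the whole sample. Measure positions from its lower end $(L,fL)$. As $L\to\infty$ the increments of $h$ converge to those of the stationary solution $\hat h$, whose profile at each depth is a standard Brownian motion~\cite{jrs}. We define the semi-infinite sample by these limiting weights. With $\hat h(0,0)=0$, a bound length $t$ has weight $e^{\hat h(-t,-ft)-|\epsilon|t}$. \emph{As $\epsilon\to0$,}
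\be
\overline{\langle\tilde\tau_m\rangle}\simeq\frac{\sigma f_c}{2\epsilon^2}.
\label{rebind2}
\ee

To see this, let $B(x)=\hat h(0,-x)$ and $w_k=\int_k^{k+1}dt\,e^{\hat h(-t,-ft)}$. At fixed $x$, the change of $\hat h$ over a depth $T$ is $\cO((1+T)^{1/3})$~\cite{cg}. We bound $\ln w_k$ from below by Jensen's inequality. We bound it from above by Eqs.~(\ref{Q1}) and (\ref{Q2}), which also apply to $\hat h$, with $s=-k-2$ and $T=k+8$. The result is
\be
\ln w_k=B(fk)+\cO\big((1+k)^{1/3}\big).
\ee
This is the diffusive behavior familiar for growth models away from their characteristic direction~\cite{ff}.

The derivation of Eq.~(\ref{tight}) now applies with $T^{1/2}$ in place of $T^{1/3}$ and $\epsilon^{-2}$ in place of $\ell$. By Laplace's method, $\epsilon^2\tilde\tau_m$ converges, with all its moments, to the maximizer of $\sqrt{f_c}B(t)-t$. The mean of $\max_t[\sqrt{f_c}B(t)-ut]$ is $f_c/2u$. Differentiating at $u=1$ and restoring units gives Eq.~(\ref{rebind2}).

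Thus the same pin has exponent $3/2$, with a logarithm, below $f_c$ and exponent 2 above it. On the rebinding side it behaves like a random DNA sequence~\cite{ln}, although it carries no disorder.

\subsection{A twin plane in three dimensions}

We return to the disordered twin plane, now with independent bulk disorder that obeys Eq.~(\ref{S}). Detachment at $(t,z)$ has weight
\be
Z(0,0;t,z)\,e^{\epsilon t+h_L(t,z)},
\ee
where $h_L(t,z)$ is the value of $h$ at depth $L-t$ and position $(f(L-t),z)$.

\subsubsection{Unzipping}

Equation~(\ref{S}) and a union bound show that, with probability tending to one,
\be
|h_L(L-\tau,z)|\le L^\delta(1+\tau)^\omega(1+|z|/L)
\ee
for all $\tau$ and $z$. Averaging over the in-plane disorder shows that the region $|z|>L$ has relative weight at most $e^{-cL}$.

Elsewhere the bulk changes the logarithm of the weight by $o(L^{1/3})$. \emph{The scaling function in Eq.~(\ref{fss}) is therefore unchanged.} If $\epsilon>0$ and $L$ is at most a fixed power of $1/\epsilon$, the change is $o(\beta)(1+\tau/\ell)$. The derivation of Eq.~(\ref{tight}) then shows that $\epsilon^{3/2}\tau_m$ stays bounded in probability. Both conclusions agree with KNP.

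\subsubsection{Rebinding in a thick sample}

Here the conclusion is different. Binding a length $t$ shifts the long detached segment sideways by $ft$. This changes its free energy by about $t^\alpha$, with $\alpha=\omega/\zeta$, and not by $t^\omega$. For $\omega>1/5$ we have $\alpha>1/3$, so the bulk dominates the plane. The resulting exponent is
\be
\nu_b=\frac1{1-\alpha}=\frac{1+\omega}{1-\omega}>\frac32 .
\label{nub}
\ee
It equals $1.63$ for $\omega=0.24$ and $1.56$ for $\omega=0.22$.

To state this precisely, let $L$ be uniformly distributed in $[N,2N]$, with any $N\ge|\epsilon|^{-3}$. We include this average in the overbar and in $P$. \emph{Assume Eq.~(\ref{S}), and let $0<\nu_1<\nu_b<\nu_2$. As $\epsilon\to0^-$,}
\be
\overline{\langle{\bf 1}_{\tilde\tau_m>|\epsilon|^{-\nu_1}}\rangle}\ge c,\qquad
\overline{\langle{\bf 1}_{\tilde\tau_m>|\epsilon|^{-\nu_2}}\rangle}\to0 .
\label{3d}
\ee
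In particular $\overline{\langle\tilde\tau_m\rangle}\ge c|\epsilon|^{-\nu_1}$, which excludes the exponent $3/2$.

We begin with the increments of $h$. The average over $L$ telescopes, so for $T\ge0$
\be
\big|\overline{h(L+T,\br)-h(L,\br)}\big|\le CT\,(N+T)^{\omega-1}.
\label{mean}
\ee
Equations~(\ref{Q1}) and (\ref{Q2}) bound such increments from below, and Eq.~(\ref{mean}) bounds their mean. Compare two values of $h$ with a common one at depth $L+2|s|+|\bfe|^{1/\zeta}+6$. For $s\ge-N/2$ this gives
\be
\overline{|h(L+s,\br+\bfe)-h(L,\br)|}\le C(1+|s|^\omega+|\bfe|^\alpha).
\label{L1}
\ee

Let $h_0=h_L(0,0)$. Let $W_r$ be the total weight of $t\le r$, without the factor $e^{\epsilon t}$. We claim that, for large $r$,
\be
\overline{\max(\ln W_r-h_0,0)}\le Cr^{\alpha+\delta}.
\label{Wr}
\ee
For $r\le N/2$, divide the plane into unit cells and put $T=r^{1/\zeta}$. Apply Eqs.~(\ref{Q1}) and (\ref{Q2}), with $\pi$ the normalized in-plane weight of a cell. Simultaneously for all cells, the logarithm of the bulk factor is at most
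\be
h\big(L+T,(fL,0)\big)+Cz^2/T+\cO(r^{\alpha+\delta})(1+|z|/r).
\ee
The cells with $|z|\le r$ have total in-plane weight at most $e^{\cO(r^{1/3})}$. A cell with $|z|>r$ has mean in-plane weight at most $e^{-z^2/3r}$, which overcomes the $z$-dependent terms. Equation~(\ref{L1}) now gives Eq.~(\ref{Wr}). For $r>N/2$ the bulk factors are bounded directly by Eq.~(\ref{S}).

Apply Markov's inequality to Eq.~(\ref{Wr}) at $r=2^j|\epsilon|^{-\nu_2}$, $j\ge1$. For small $\delta$, with probability tending to one, $\ln W_r-h_0\le|\epsilon|r/4$ for all these $r$. By Jensen's inequality and Eq.~(\ref{L1}), one cell near the origin has weight at least $e^{h_0}$ times a factor whose logarithm is bounded in probability. This proves the second half of Eq.~(\ref{3d}).

For the first half we must show that $h$ is really this rough. We claim that, for $1\ll T\ll N$ and every $\bfe$ with $|\bfe|\ge T^{\zeta+2\delta}$,
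\be
P[h(L,\bfe)-h(L,0)>c'T^\omega]\ge c'.
\label{rough}
\ee
The idea is that a flatter profile would have to grow faster than Eq.~(\ref{mean}) allows.

Let $c$ be the constant in Eq.~(\ref{S}). Consider the confined weight from $(L,\br)$ to $(L+T,j\bfe)$, for $\br$ in the unit square around $j\bfe$. Call $j$ good if this weight exceeds $e^{cT^\omega}/4$ on a set of area at least $c/4$. By Eqs.~(\ref{S}) and (\ref{markov}), each $j$ is good with probability at least $c/4$, independently of the others. For a good $j$, Jensen's inequality and Eq.~(\ref{L1}) give
\be
h(L+T,j\bfe)\ge h(L,j\bfe)+cT^\omega-E_j ,
\ee
with $\overline{|E_j|}\le C$.

Fix a small $\eta$, and choose $J$ with $(1-c/4)^J\le\eta$. Suppose that $|h(L,\bfe)-h(L,0)|>cT^\omega/8J$ had probability at most $\eta/J$. The same would hold at depth $L+T$, up to an error $T/N$. Join $0$ to a good $j\le J$ by steps of $\bfe$ at both depths. With probability at least $1-4\eta$ we would get $h(L+T,0)-h(L,0)\ge cT^\omega/2$.

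The negative part of this increment is $\cO(T^\omega)$. By the Cauchy-Schwarz inequality its mean would be at least $[c(1-4\eta)/2-C\sqrt\eta\,]T^\omega$. For small $\eta$ this contradicts Eq.~(\ref{mean}). Since $h(L,\bfe)-h(L,0)$ has a symmetric law, Eq.~(\ref{rough}) follows.

Finally, choose $\nu\in(\nu_1,\nu_b)$, $r=|\epsilon|^{-\nu}$ and $T^{\zeta+2\delta}=fr$. Then $T\ll N$, because $\nu_b/\zeta=2/(1-\omega)<3$. For small $\delta$,
\be
T^\omega\gg r^{1/3}+|\epsilon|r+|\epsilon|^{-\nu_1(\alpha+\delta)}.
\label{scales}
\ee
Use Eq.~(\ref{rough}) for the sideways shift and Eq.~(\ref{L1}) for the change of depth. For each $t\in[r,r+1]$ and each $z$, we get $h_L(t,z)-h_0\ge c'T^\omega/2$ with probability at least $c'/2$.

The in-plane weight of this strip is at least $e^{-\cO(r^{1/3})}$. We normalize it and use it as $\pi$ in Eq.~(\ref{markov}). With probability bounded away from zero, the strip has total weight at least $e^{h_0+c'T^\omega/4}$. By Eqs.~(\ref{Wr}) and (\ref{scales}), this far exceeds the weight of all $t\le|\epsilon|^{-\nu_1}$, except with vanishing probability. This completes the proof of Eq.~(\ref{3d}).

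A comparison of the two sides of the transition in a thick sample therefore measures the three-dimensional exponent $\omega$ with a single vortex.

\appendix

\section{Scaling limit of the in-plane free energy}
\label{app:limit}

We prove Eq.~(\ref{process}). By Eq.~(\ref{shape}) and the growth of $R$, the processes $M$ and $\cY$ are finite and continuous, and they vanish at $t=0$. Convergence of $H$ at finitely many times is statement (iii).

For $Y$, let $A^\beta_t$ be the rescaled function in (iii). By Brownian scaling, $\beta^{-1}Y(2\beta^3t)$ has the law of the process
\be
\frac1\beta\ln\!\int\! dz\,e^{\beta[A_t^\beta-\sqrt2R]}-\frac1\beta\ln\!\int\! dz\,e^{-\sqrt2\beta R}.
\ee
The second term tends to zero. By (iii), the first term restricted to $|z|\le K$ tends to the maximum over $|z|\le K$.

To remove the restriction, let $u_j=\beta^{-1}\ln\int_j^{j+1}dz\,e^{\beta A^\beta_t}$. Apply Eq.~(\ref{jensen}), reflected in time, to an added slab of thickness $2\beta^3$, with $z_1=2\beta^2j$. With (ii) this gives $u_j\le\cO(1)$, uniformly in $j$ and in large $\beta$. So $\sup_j(u_j-|j|^{1/4})$ is bounded above in probability. Since $R(z)\ge|z|^{1/3}$ eventually, the region $|z|>K$ is negligible as $K\to\infty$, uniformly in $\beta$.

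For uniform convergence, place a grid of mesh $\delta$ on a bounded interval. By Eq.~(\ref{drop}), the largest drop of the rescaled process within any cell has $p$-norm at most $C\delta^{1/3-1/p}$ for large $\beta$. Inside a cell, the process lies between its initial value minus this drop and its final value plus this drop. The grid values converge to those of a continuous process. Letting $\delta\to0$ with $p>3$ completes the proof.

\section{Properties of the scaling function}
\label{app:fss}

Suppose that $\vartheta(u)$ is not unique with positive probability. Then for some $0<r<r'<r''<1$, the maxima of $M(t)+ut$ on $[0,r]$ and on $[r'',1]$ agree with positive probability. Condition on the landscape outside $(r,r')$. We obtain nonrandom continuous functions $\varphi,\psi$ and numbers $K,v$ such that
\be
V_j=\max_{|z|,|z'|\le K}[\varphi(z)+\cL(r,z+j;r',z'+j)+\psi(z')]
\ee
satisfies $P[V_0=v]=p>0$. The sequence $V_j$ is stationary. By the Cauchy-Schwarz inequality, $P[V_0=V_j=v]\ge p^2/2$ for arbitrarily large $j$.

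Use the two copies of $\varphi$, on $[-K,K]$ and on its translate by $j$, as one initial condition. Call the resulting profile at time $r'$ $\Phi$. For large $j$, paths that cross between the two intervals are negligible by Eq.~(\ref{shape}). So, with positive probability, $\Phi(z)+\psi(z)$ and $\Phi(z+j)+\psi(z)$ have equal maxima on $[-K,K]$. For Brownian motion this event has probability zero, because the increment across the gap has a density. This contradicts (vii).

We turn to Eq.~(\ref{match}). Rescale the interval to $[0,s]$, with $s=|u|^{3/2}$, so that the slope becomes $\pm1$. Equation~(\ref{drop}) for $M$ bounds all moments of the distance from the maximizer to the favored end, uniformly in $s$. This settles the limit $u\to-\infty$. For $u\to+\infty$ it remains to show that $M(s+t)-M(s)\to\cY(t)$ as $s\to\infty$.

By Eq.~(\ref{restart}), this increment is $\max_z[\varphi_s(z)+\cA'_t(z)]$, where $\varphi_s(z)$ has the law of $s^{1/3}\varphi_1(zs^{-2/3})$. Brownian motion seen from its maximum is locally absolutely continuous with respect to a Bessel process. By (vii), the law of $\varphi_1$ on $[-1,1]$ is therefore absolutely continuous with respect to that of $-\sqrt2R$. It follows that $\varphi_s\to-\sqrt2R$ locally~\cite{dsv}.

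Absolute continuity also gives $\varphi_s(z)\le-|z|^{1/3}$ for $K\le|z|\le s^{2/3}$, with a probability that tends to one as $K\to\infty$, uniformly in $s$. For $|z|>s^{2/3}$ and large $s$, the same bound follows from the uniqueness of the maximum of $\varphi_1$ and from Eq.~(\ref{shape}). Distant $z$ thus do not contribute, and the convergence follows.

\section{Tails of the unzipping distribution}
\label{app:tail}

We first show that
\be
\ln P[\cY(1)\le-s]\simeq-s^3/6 .
\label{Ytail}
\ee
The upper bound follows from $\cY(1)\ge M(1)$.

For the lower bound, take a small $\kappa$ and put $\eta=\kappa^3/4$ and $V=\max_z[\cA_1(z)-z^2/\eta]$. Join $(-\eta,0)$ to the maximizing point. This shows that a copy of $M(1+\eta)$ is at least $V+\eta^{1/3}\chi_2$. Hence
\begin{multline}
P[V\le-s]\ge P[M(1+\eta)\le-(1+\kappa)s]\\
-P[\chi_2\le-4^{1/3}s].
\end{multline}
By (v), this is at least $\exp\{-[(1+\kappa)^3+o(1)]s^3/6\}$.

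By Eq.~(\ref{shape}), the event that $\cA_1(z)\le s+|z|^{1/4}$ for all $z$ has probability tending to one. This event and $V\le-s$ are both decreasing in $\cA_1$. They are positively correlated. Indeed, Harris's inequality makes the free energies of lattice polymers associated, and association survives the weak limits of Ref.~\onlinecite{akq} and of (iii).

Require also that $R(\pm\sqrt\eta)\ge4s$, and that $R(z)\ge\max(2s,|z|^{1/3})$ for $|z|\ge\sqrt\eta$. The first condition has probability at least $e^{-Cs^2/\eta}$. Given the first, the second has probability at least $1/2-o(1)$ on each side. On the intersection of all these events $\cY(1)\le1-s$. Letting $\kappa\to0$ gives Eq.~(\ref{Ytail}).

Next let $D$ be the largest drop of $\cY$ in a unit interval. By Eq.~(\ref{Ytail}), the negative part of an increment over a time $t$ has $p$-norm at most $C(pt)^{1/3}$. The dyadic argument for Eq.~(\ref{drop}), now on scales below one, gives $\|D\|_p\le Cp^{1/3}$ for $p\ge4$. Thus $P[D>w]\le Ce^{-cw^3}$. With $w=(y+k)^{3/4}$,
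\begin{multline}
P[S_+\ge y,\ k\le\theta_+\le k+1]\\
\le P[\cY(k)\le-y-k+w]+Ce^{-cw^3}.
\end{multline}
As $y+k\to\infty$, the first term is $\exp[-(1+o(1))(y+k)^3/6k]$ for $k\ge1$ and vanishes for $k=0$.

The function $(y+k)^3/6k$ has its minimum $9y^2/8$ at $k=y/2$. Summing over $k$, and using $P[S_+\ge y]\ge P[\cY(y/2)\le-3y/2]$, we obtain the first line of Eq.~(\ref{tails}). The terms with $k\le\kappa y$ are negligible for any $\kappa<1/2$, which gives the lower bound for $\theta_+$ in Eq.~(\ref{ltails}). Setting $y=0$ and summing over $k\ge t-1$ gives the upper bound.

\section{Confinement to a tube}
\label{app:tube}

Let $F=\cO(T^\omega)$ be the logarithm of the total weight. Let $x_k$ be a component of the displacement at an integer time $k$. Shear the disorder with a piecewise linear profile that has a kink at $k$. Since the disorder is white along $\tau$, its law is unchanged. This gives
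\be
\ln\langle e^{\lambda x_k}\rangle=F'-F+a\lambda^2 ,
\ee
where $F'$ has the law of $F$. Here $a=k/2$ for a free end and $a=k(T-k)/2T$ for a fixed end.

For $\lambda=\pm T^{\zeta-1}$ the right side is $\cO(T^\omega)$. Except with probability $C_pT^{-p}$, the thermal probability that some $|x_k|$ exceeds $T^{\zeta+\delta}/4$ is therefore at most $CT\exp(-T^{\omega+\delta}/8)$.

Paths that move by more than $T^\zeta$ within one unit of time have mean weight at most $e^{CT-cT^{2\zeta}}$. Since $2\zeta>1$, they too are negligible compared with $e^F$, except with probability $C_pT^{-p}$. The remaining paths stay inside the tube.

\end{document}
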